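\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\B}{\mathbf{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Claim}[1]{\medbreak\noindent{\bf Claim #1.}\ }
\newcommand{\qedclaim}{\hfill$\triangle$\smallskip}

\title{On the Order Dimension of Nearby Levels\\ of the Boolean Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brightwell, Kierstead, Kostochka and Trotter proved in 1994 that two levels at a fixed distance $r$ in the Boolean lattice $\B_n$ form a poset of dimension $O(\log n)$. Kostochka improved this in the case $r=1$. We prove that the logarithmic bound is not tight for any fixed distance. More precisely:
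\begin{itemize}
\item For $r\le\log\log\log n$, any $r+1$ consecutive levels of $\B_n$ have dimension $O(r^4\,2^r\log n/\log\log n)$.
\item Two consecutive levels have dimension at most $(1+o(1))\log n/\log\log n$, which is half of Kostochka's bound.
\end{itemize}
The same bounds hold in every finite distributive lattice of dimension $n$. They come from small families of term orders that decide divisibility between monomials of nearly equal degree. For such families we prove a lower bound that matches up to a factor $O(r^4)$. The order of magnitude of the dimension itself remains open.
\end{abstract}

\section{Introduction}

We study posets formed by a few consecutive levels of the Boolean lattice. The \emph{Boolean lattice} $\B_n$ consists of the subsets of $[n]=\{1,\dots,n\}$ ordered by inclusion, and its $k$-th \emph{level} consists of the sets of size $k$. We write $\B_n(k,k+r)$ for the subposet on the two levels $k$ and $k+r$. The larger subposet on all the levels $k,k+1,\dots,k+r$ is $\B_n[k,k+r]$. Throughout, $r\ge1$ and $\log$ is the binary logarithm.

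A \emph{realizer} of a poset $\mathbf P$ is a family of linear extensions whose intersection is $\mathbf P$, and the \emph{dimension} $\dim(\mathbf P)$ is the least size of a realizer. Levels of the Boolean lattice have accompanied this notion from the start. Dushnik and Miller~\cite{DM} used $\B_n(1,n-1)$ to show that dimension is unbounded, and Dushnik~\cite{Du} and Spencer~\cite{Sp} studied $\B_n(1,1+r)$. Kierstead~\cite{Ki} surveys the problem for two arbitrary levels. For general background see Trotter~\cite{Tr}.

For fixed $r$, Spencer's work gives $\dim(\B_n(1,1+r))=\Theta(\log\log n)$. Much less is known when the two levels lie near the middle of the lattice. The two basic upper bounds are the following.

\begin{thm}[Brightwell, Kierstead, Kostochka and Trotter \cite{BKKT}]\label{thm:bkkt}
For all $k$ and $r$, $\dim(\B_n(k,k+r))=O(r^2\log n)$.
\end{thm}

\begin{thm}[Kostochka \cite{Ko}]\label{thm:ko}
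For all $k$, $\dim(\B_n(k,k+1))\le(2+o(1))\log n/\log\log n$.
\end{thm}

So the logarithmic bound is not tight for neighboring levels. This leaves the question whether it is tight for some larger fixed distance. To our knowledge, the order of magnitude in Theorem~\ref{thm:bkkt} has not been improved for the middle levels at any distance $r\ge2$. We answer the question in the negative.

\subsection{Our contributions}

In Section~\ref{sec:one} we treat neighboring levels and lower the constant in Theorem~\ref{thm:ko} from $2$ to $1$. The same bound follows for the boxicity of the hypercube.

Section~\ref{sec:r} contains the main result. For large $n$, all $k$ and all $r\le\log\log\log n$,
\[
\dim(\B_n[k,k+r])\le 32\,r^4\,2^r\,\frac{\log n}{\log\log n}.
\]
Thus the dimension is $o(\log n)$ for every fixed $r$, and even for $r\le(1-\varepsilon)\log\log\log n$.

Our linear extensions are term orders, and they work for multisets as well as for sets. In Section~\ref{sec:lower} we show that every family of term orders with this property has size at least
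\[
\frac1{13}\min\Bigl\{\log n,\ 2^r\frac{\log n}{\log\log n}\Bigr\}.
\]
For such families, then, the dependence on $n$, the factor $2^r$ and the range of $r$ are all essentially best possible. This is not a lower bound on the dimension, which for fixed $r$ is only known to be $\Omega(\log\log n)$.

\subsection{Tools: term orders and realizers}

Let $X$ be a finite set. For $v\in\R^X$ let $\sigma(v)$ be the sum of the entries of $v$, and let $v_Y$ be the restriction of $v$ to $Y\subseteq X$. The unit vectors are denoted $e_x$.

Consider a list $L=(\lambda_1,\dots,\lambda_N)$ of real linear forms with no common zero in $\Z^X\setminus\{0\}$. The \emph{sign} of a nonzero $v\in\Z^X$ in $L$ is the sign of the first nonzero number among $\lambda_1(v),\dots,\lambda_N(v)$. We call $L$ a \emph{term order on $X$} if every $e_x$ is positive in $L$. Putting $x<y$ when $y-x$ is positive then defines a linear extension of the product order on $\N^X$. By a theorem of Robbiano~\cite{Ro}, these are exactly the term orders of commutative algebra.

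A vector $v\in\Z^X$ is \emph{$r$-critical} if it has a negative entry and $\sigma(v)\le r$. A family of term orders is \emph{$r$-separating} if every $r$-critical vector is negative in one of its members. In the language of monomials this says: whenever $\deg g\le\deg f+r$, the monomial $f$ divides $g$ if and only if $f\le g$ in all members of the family. Let $\tau_r(n)$ be the least size of an $r$-separating family on an $n$-element set. Restricting to a subset shows that $\tau_r(n)$ is nondecreasing in $n$.

\begin{lemma}\label{lem:dim}
The vectors $x\in\N^n$ with $k\le\sigma(x)\le k+r$ form a poset of dimension at most $\tau_r(n)$. In particular, $\dim(\B_n[k,k+r])\le\tau_r(n)$.
\end{lemma}

\begin{proof}
If $x$ and $y$ are two such vectors and $x\not\le y$, then $y-x$ is $r$-critical. Hence some member of an $r$-separating family puts $y$ below $x$.
\end{proof}

We build term orders with two operations. Let $Y_1,\dots,Y_m$ be disjoint sets with term orders $L_1,\dots,L_m$. Writing the lists one after the other gives the \emph{concatenation} $L_1\oplus\dots\oplus L_m$, a term order on the union. In it, the sign of $v$ is the sign of $v_{Y_j}$ in $L_j$, where $j$ is the first index with $v_{Y_j}\neq0$.

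The \emph{twin} of a term order $L=(\lambda_1,\dots,\lambda_N)$ is
\[
L^*=(\sigma,-\lambda_1,\dots,-\lambda_N).
\]
It is a term order because $\sigma(e_x)=1$.

\begin{lemma}\label{lem:twin}
If $v\ne0$ and $\sigma(v)\le0$, then $v$ is negative in $L$ or in $L^*$.
\end{lemma}

\begin{proof}
If $\sigma(v)<0$, then $v$ is negative in $L^*$. If $\sigma(v)=0$, then $v$ has opposite signs in $L$ and $L^*$.
\end{proof}

\noindent{\bf Example:}
Concatenation alone only produces lexicographic orders, and these do not suffice. Take $t\ge2$ lexicographic orders on at least $2t-1$ elements. Choose $t$ elements that include the first element of each order. Let $v$ be $1$ on these, $-1$ on $t-1$ further elements, and $0$ elsewhere. Then $v$ is $1$-critical, but it is positive in all $t$ orders.

\section{Neighboring levels}\label{sec:one}

We begin with the case $r=1$, which shows the mechanism in its simplest form. As in Kostochka's argument~\cite{Ko}, the ground set is split into many blocks, each block uses up a bounded number of orders, and the remaining orders are reused inside the block. With twins, a block uses up only one order.

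\begin{prop}\label{prop:one}
Let $X_1,\dots,X_m$ be disjoint sets, each with a $1$-separating family of size $t-1$. If $2m\le t$, then their union has a $1$-separating family of size $t$.
\end{prop}

\begin{proof}
Write the family on $X_j$ as $L_{i,j}$, $i\in[t]\setminus\{2j\}$, and put $L_{2j,j}=(L_{2j-1,j})^*$. For $i\in[t]$ let $L_i$ be a concatenation of $L_{i,1},\dots,L_{i,m}$. The sequence of the blocks is arbitrary, except that $X_j$ comes first in $L_{2j-1}$ and in $L_{2j}$.

Let $v$ be $1$-critical. Suppose that some block has $v_{X_j}\neq0$ and $\sigma(v_{X_j})\le0$. Then $v$ is negative in $L_{2j-1}$ or $L_{2j}$ by Lemma~\ref{lem:twin}. Otherwise every nonzero $v_{X_j}$ has sum at least $1$, so only one of them is nonzero. This $v_{X_j}$ is $1$-critical, hence negative in some $L_{i,j}$, and $v$ is negative in $L_i$.
\end{proof}

\begin{thm}\label{thm:one}
For all $k$,
\[
\dim(\B_n(k,k+1))\le\tau_1(n)\le(1+o(1))\frac{\log n}{\log\log n}.
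\]
\end{thm}

\begin{proof}
One order suffices on a single element. By Proposition~\ref{prop:one} and induction, $t$ orders suffice on $\prod_{i=2}^t\lfloor i/2\rfloor=2^{t\log t-O(t)}$ elements.
\end{proof}

The \emph{boxicity} of a graph is the least $d$ such that it is the intersection graph of axis-parallel boxes in $\R^d$. Chandran, Imrich, Mathew and Rajendraprasad~\cite{CIMR} deduced from Kostochka's theorem that the hypercube $Q_n$ has boxicity at most $12\log n/\log\log n$. Since term orders serve all levels at once, we obtain a smaller constant.

\begin{cor}
The boxicity of $Q_n$ is at most $\tau_1(n)+1$.
\end{cor}

\begin{proof}
Each member $L$ of a $1$-separating family gives one coordinate. The sets of even size become distinct points. They are sorted by increasing size, and sets of equal size are sorted decreasingly with respect to $L$. A set of odd size becomes the smallest interval containing its neighbors in $Q_n$.

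Let $A$ and $B$ be nonadjacent, with $|A|$ even and $|B|$ odd. If the sizes differ by more than $1$, then $A$ is outside the interval of $B$. If $|A|=|B|-1$, then $A>B$ in some $L$, and there $A$ precedes all neighbors of $B$. If $|A|=|B|+1$, then $A<B$ in some $L$, and there $A$ follows all neighbors of $B$. In one more coordinate, the odd sets are distinct points and each even set is an interval containing all of them.
\end{proof}

\section{Levels at bounded distance}\label{sec:r}

For $r\ge2$ a critical vector may have positive sum on several blocks. A concatenation only sees the first of them, so many orders never reach the block that contains a negative entry. Which orders are lost depends on the vector. We cannot compensate by giving each block an unbounded number of twins, since the size of the family would grow by the same factor.

Instead we divide the orders into classes, and let different classes test different partitions into blocks. The partitions are the coordinates of an error-correcting code. Every class still uses up few orders per step, and the classes that are not lost together test a much finer partition than any one of them does.

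\subsection{Codes, masks and lines}

Fix positive integers $r,a,f,h$ and a prime $p$. Put
\[
s=2^rr^2a,\qquad m=2^f,\qquad b=af,
\]
and assume that
\begin{equation}\label{eq:par}
m\ge s,\qquad a>\ln(2hb+1),\qquad p\ge rh+m.
\end{equation}
The elements of $[s]$ are called \emph{classes}, and the elements of $W=\{0,1\}^b$ are called \emph{letters}. We need three ingredients.

The first is a Reed--Solomon code. We use it to isolate one word from a few others, as Kautz and Singleton~\cite{KS} do. Since $|W|=m^a$, we can identify the letters with the polynomials of degree less than $a$ over $\F_m$. Fix $s$ distinct elements of $\F_m$, and let $w[c]$ be the value of the letter $w$ at the $c$-th of them. Then
\begin{equation}\label{eq:code}
w\neq w'\quad\Longrightarrow\quad w[c]=w'[c]\text{ for fewer than $a$ classes }c.
\end{equation}

The second is a family of bit masks, with which we vary the lexicographic order of the letters. This device comes from the upper bound for $\B_n(1,1+r)$ in Spencer's paper~\cite{Sp}.

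\begin{lemma}\label{lem:mask}
There are words $\varepsilon_1,\dots,\varepsilon_s\in\{0,1\}^{hb}$ with the following property. Whenever values are prescribed in at most $r-1$ positions, at least $r^2a$ of the words take these values.
\end{lemma}

\begin{proof}
This is trivial for $r=1$, so let $r\geq2$. Choose the words independently and uniformly at random. For a given prescription, the number of matching words is binomially distributed with mean at least $2r^2a$. By Chernoff's bound it is less than $r^2a$ with probability at most $e^{-r^2a/4}\le e^{-(r-1)a}$. There are at most $(2hb+1)^{r-1}<e^{(r-1)a}$ prescriptions.
\end{proof}

The third is a small part of an affine plane. Its set of \emph{points} is $P=\{0,\dots,r-1\}\times\F_p$. For $0\le d<h$, a \emph{line of slope $d$} is a set $\{(i,\beta+id):0\le i<r\}$ with $\beta\in\F_p$. Each line has $r$ points, and the $p$ lines of one slope partition $P$. Since $p\ge\max\{r,h\}$, two lines of different slopes share at most one point.

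\subsection{The construction}

The ground set is $X=W^h$, the set of leaves of a rooted tree. The \emph{nodes} of depth $d$ are the words $u\in W^d$. For $d<h$, the children of $u$ are the words $uw$ with $w\in W$. Let $X_u$ be the set of leaves below $u$, and abbreviate $v_{X_u}$ to $v_u$. Let $u$ be a node of depth $d<h$ and let $c$ be a class. We attach three kinds of data to $u$ and $c$.

\medskip\noindent{\bf A sequence.}
Cut $\varepsilon_c$ into letters $\varepsilon_{c,0},\dots,\varepsilon_{c,h-1}$. The \emph{$c$-sequence} of the children $uw$ lists them in increasing lexicographic order of the bitwise sum $w+\varepsilon_{c,d}$ modulo $2$. Thus $uw$ precedes $uw'$ if and only if $\varepsilon_{c,d}$ agrees with $w$ in the first bit where $w$ and $w'$ differ.

\medskip\noindent{\bf Blocks.}
For $j\in\F_m$ let $B(u,c,j)$ be the union of the sets $X_{uw}$ with $w[c]=j$. These $m$ blocks partition $X_u$.

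\medskip\noindent{\bf Lines.}
We assign distinct lines $\ell(u,c,j)$ of slope $d$ to the blocks $B(u,c,j)$, and call $\ell(u,c,w[c])$ the \emph{$c$-line} of the child $uw$. The lines are chosen from the root downwards, subject to one rule:
\begin{itemize}
\item[$(*)$] The lines $\ell(u,c,j)$ are disjoint from the $c$-lines of the $d$ non-root nodes on the path from the root to $u$.
\end{itemize}
Those $d$ lines contain at most $rd$ points, so they meet at most $rd$ lines of slope $d$. As $p-rd\ge m$, the choice is possible.

\medskip
For every node $u$, class $c$ and point $z\in P$ we now define two term orders $L^0_{c,z}(u)$ and $L^1_{c,z}(u)$ on $X_u$. At a leaf, both are the usual order of $\Z$. At any other node there are two cases.

\begin{itemize}
\item[(i)] The point $z$ lies on none of the lines $\ell(u,c,j)$. Then $L^\eta_{c,z}(u)$, for $\eta\in\{0,1\}$, is the concatenation of the orders $L^\eta_{c,z}(uw)$ along the $c$-sequence.

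\item[(ii)] The point $z$ lies on $\ell(u,c,j)$, for a necessarily unique $j$. Let $K$ be the concatenation of the orders $L^0_{c,z}(uw)$ with $w[c]=j$; it is a term order on $B(u,c,j)$. Let $R^\eta$ be the concatenation of the orders $L^\eta_{c,z}(uw)$ with $w[c]\ne j$. Both concatenations follow the $c$-sequence. Put
\[
L^0_{c,z}(u)=K\oplus R^0,\qquad L^1_{c,z}(u)=K^*\oplus R^1.
\]
\end{itemize}

\begin{prop}\label{prop:main}
The $2srp$ term orders defined at the root form an $r$-separating family. Hence \eqref{eq:par} implies $\tau_r(2^{hb})\le2srp$.
\end{prop}

\begin{proof}
Let $v\in\Z^X$ be $r$-critical. Call a node $y$ \emph{active} if $v_y\ne0$, and \emph{deficient} if it is active and $\sigma(v_y)\le0$. A leaf with a negative entry is deficient. Among the nodes that have a deficient child, choose one of least depth. Call it $u$, and let $d$ be its depth.

A \emph{side node} is an active child of a proper ancestor of $u$ that does not lie on the path from the root to $u$.

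\Claim{A} There are at most $r-1$ side nodes, and $\sigma(v_u)\le r$.
\smallskip

\noindent
This is clear if $u$ is the root. Otherwise the minimality of $d$ shows that neither $u$ nor any side node is deficient. All these nodes are active, so $v$ has sum at least $1$ below each of them. Their sets of leaves are disjoint and cover the support of $v$. The claim follows from $\sigma(v)\le r$.
\qedclaim

Call a class $c$ \emph{clear} if, at every proper ancestor of $u$, the child on the path to $u$ is the first active child in the $c$-sequence. For each side node, this asks that $\varepsilon_c$ agree with the word $u$ in one particular bit. By Claim~A and Lemma~\ref{lem:mask}, at least $r^2a$ classes are clear.

\Claim{B} There are a clear class $c$ and a block $B=B(u,c,j)$ with $v_B\ne0$ and $\sigma(v_B)\le0$.
\smallskip

\noindent
Suppose not. Since $\sigma(v_u)\le r$, in every clear class the active children of $u$ then occupy at most $r$ blocks.

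Assume that $u$ has $r+1$ distinct active children. In every clear class two of them share a block. By \eqref{eq:code} there are then fewer than $\binom{r+1}{2}a\le r^2a$ clear classes, which is false. So $u$ has at most $r$ active children.

Let $uw$ be a deficient child. By \eqref{eq:code} it shares a block with another active child in at most $(r-1)a<r^2a$ classes. Hence in some clear class it is the only active child in its block $B$. Then $v_B\neq0$ and $\sigma(v_B)=\sigma(v_{uw})\le0$, a contradiction.
\qedclaim

Fix $c$ and $j$ as in Claim~B, and consider the line $\ell=\ell(u,c,j)$. It has $r$ points and slope $d$. The $c$-line of a side node has slope less than $d$, so it meets $\ell$ in at most one point. By Claim~A there is a point $z\in\ell$ that lies on the $c$-line of no side node. By $(*)$, it also avoids the $c$-lines of the nodes on the path to $u$.

\Claim{C} For $\eta\in\{0,1\}$, the sign of $v$ in the order $L^\eta_{c,z}$ at the root equals the sign of $v_u$ in $L^\eta_{c,z}(u)$.
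\smallskip

\noindent
Let $y$ be a proper ancestor of $u$, and let $y'$ be its child on the path to $u$. Every active child of $y$ other than $y'$ is a side node, so $z$ lies on the $c$-line of no active child of $y$. Therefore either case (i) applies at $y$, or case (ii) applies with a block on which $v$ vanishes. In both cases the sign of $v_y$ in $L^\eta_{c,z}(y)$ is decided by the first active child in the $c$-sequence. As $c$ is clear, it is the sign of $v_{y'}$ in $L^\eta_{c,z}(y')$. The claim follows by induction along the path.
\qedclaim

At the node $u$, case (ii) applies with the block $B$. By Claim~B and Lemma~\ref{lem:twin}, the vector $v_B$ is negative in $K$ or in $K^*$. So $v_u$ is negative in $L^0_{c,z}(u)$ or in $L^1_{c,z}(u)$. By Claim~C, $v$ is negative in one of the orders at the root.
\end{proof}

\subsection{Choosing the parameters}

\begin{thm}\label{thm:main}
There is an $n_0$ such that for all $n\ge n_0$, all $r\le\log\log\log n$ and all $k$,
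\[
\dim(\B_n[k,k+r])\le\tau_r(n)\le32\,r^4\,2^r\,\frac{\log n}{\log\log n}.
\]
\end{thm}

\begin{proof}
Let $\nu=\log n$ and $\mu=\log\nu$, so that $2^r\le\mu$. Take
\[
a=\lceil\mu\rceil,\qquad f=\lceil\mu/2\rceil,\qquad h=\lceil\nu/b\rceil.
\]
Then $\sqrt\nu\le m\le2\sqrt\nu$, while $s$ and $b$ are $O(\mu^3)$. For large $n$ we therefore have
\[
s\le m\le h,\qquad \nu\le hb\le2\nu,\qquad a\ge\log\nu>\ln(4\nu+1).
\]
By Bertrand's postulate there is a prime $p$ with $2rh\le p\le4rh$. Now \eqref{eq:par} holds and $2^{hb}\ge n$. Since $ah=hb/f\le4\nu/\mu$, Proposition~\ref{prop:main} gives
\[
\tau_r(n)\le2srp\le8\,r^4\,2^r\,ah\le32\,r^4\,2^r\,\nu/\mu.
\]
The first inequality of the theorem is Lemma~\ref{lem:dim}.
\end{proof}

\begin{cor}
The bounds of Theorems~\ref{thm:one} and~\ref{thm:main} hold for two, respectively $r+1$, consecutive ranks of any finite distributive lattice of dimension $n$.
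\end{cor}

\begin{proof}
By Birkhoff's representation and Dilworth's theorems~\cite{Di}, such a lattice consists of the down-sets of a poset that can be partitioned into $n$ chains $C_1,\dots,C_n$. The map $D\mapsto(|D\cap C_1|,\dots,|D\cap C_n|)$ is an order embedding into $\N^n$ that turns the rank into $\sigma$. Apply Lemma~\ref{lem:dim}.
\end{proof}

\section{A lower bound for term orders}\label{sec:lower}

Given too few term orders, we construct a critical vector that is positive in all of them. The last step of the construction is linear algebra.

\begin{lemma}\label{lem:lin}
Let $J$ be a finite set with at least one and at most $t$ linear orders. Let $V\subseteq\R^J$ be a subspace of codimension at most $q$, where $|J|>qt$. Then $V$ contains a nonzero vector whose first nonzero entry is positive with respect to each of the orders.
\end{lemma}

\begin{proof}
We use induction on $q$. Let $T$ be the set of first elements of the orders. If the restriction map $V\to\R^T$ is onto, take a vector of $V$ that is $1$ on $T$. This covers the case $q=0$. Otherwise the kernel of the map has dimension at least $\dim V-|T|+1$, so it has codimension at most $q-1$ in $\R^{J\setminus T}$. Since $|J\setminus T|>(q-1)t$, the induction hypothesis applies to it.
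\end{proof}

\begin{prop}\label{prop:lower}
If an $n$-element set has an $r$-separating family of size $t$, then
\[
\log n<6t+3\,(1+2^{1-r}t)\log(t+1).
\]
\end{prop}

\begin{proof}
Let $D=(t+1)^3$. Suppose that $L_1,\dots,L_t$ are term orders on a set $X$ with
\[
|X|\ge2^{6t}D^{1+2^{1-r}t}.
\]
Let $\rho_i(x)$ be the position of the first form of $L_i$ that does not vanish at $e_x$. This form is positive at $e_x$.

\Claim{A} There are disjoint sets $S,J\subseteq X$ with $|S|\le r$ and $|J|=t^2+t+1$ such that every $i\in[t]$ satisfies one of the following.
\begin{itemize}
\item[(a)] Some $y\in S$ has $\rho_i(y)\le\rho_i(x)$ for all $x\in J$.
\item[(b)] The function $\rho_i$ is injective on $J$.
\end{itemize}

\noindent
Start with $S=\emptyset$, $J=X$ and $I=[t]$. We shrink $J$ and $I$ in two phases.

The first phase consists of $r-1$ rounds, or fewer if $I$ becomes empty. Say that $y$ \emph{beats} $x$ if $\rho_i(y)\le\rho_i(x)$ for at least half of the indices $i\in I$. Of any two elements, one beats the other. So some $y\in J$ beats at least $(|J|-1)/2\ge|J|/4$ other elements $x\in J$. Group these by the set $\{i\in I:\rho_i(y)\le\rho_i(x)\}$. Replace $J$ by a largest group, remove the corresponding indices from $I$, and add $y$ to $S$. The removed indices satisfy (a) from now on.

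Such a round divides $|J|$ by at most $2^{|I|+2}\le8^{|I|}$ and removes at least half of $I$. Hence $|J|\ge2^{-6t}|X|\ge2$ throughout the first phase, and at its end $|I|\le2^{1-r}t$.

The second phase runs as long as there is an $i\in I$ such that $\rho_i$ takes one value on more than $|J|/D$ elements of $J$. We then replace $J$ by these elements and remove $i$ from $I$. At the end, $|J|\ge D$.

Now pick $t^2+t+2$ elements of $J$ greedily, so that every $\rho_i$ with $i\in I$ is injective on them. This is possible because each pick excludes at most $t|J|/D$ elements, itself included, and $t(t^2+t+1)<D$. Add one of the picked elements to $S$, and let the others form the final set $J$. The indices removed in the second phase satisfy (a), and those still in $I$ satisfy (b).
\qedclaim

Let $e_S=\sum_{y\in S}e_y$. For an index $i$ with (a), let $\varphi_i$ be the form of $L_i$ in position $\min_{y\in S}\rho_i(y)$. All earlier forms of $L_i$ vanish on vectors supported in $S\cup J$, and $\varphi_i(e_S)>0$.

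Let $V\subseteq\R^J$ be the common kernel of $\sigma$ and the forms $\varphi_i$. Its codimension is at most $t+1$. For each index $i$ with (b), order $J$ by increasing $\rho_i$; if there is no such index, take one arbitrary order. Lemma~\ref{lem:lin} yields a nonzero $\xi\in V$ whose first nonzero entry is positive in each of these orders.

By Dirichlet's theorem on simultaneous approximation, for every $\delta>0$ there are an integer $N\ge1$ and a vector $g\in\Z^J$ with $\|g-N\xi\|_\infty<\delta$. If $\delta$ is small enough, then
\begin{itemize}
\item $g$ has the same zero entries and the same signs as $\xi$,
\item the integer $\sigma(g)$ is $0$, and
\item $|\varphi_i(g)|<\varphi_i(e_S)$ for all $i$ with (a).
\end{itemize}
In particular $g$ has a negative entry, so $v=e_S+g$ is $r$-critical. If $i$ satisfies (a), then $\varphi_i(v)>0$, and $v$ is positive in $L_i$. If $i$ satisfies (b), then $g$ is positive in $L_i$, and hence so is $v$. Therefore $L_1,\dots,L_t$ is not $r$-separating.
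\end{proof}

\begin{thm}\label{thm:lower}
For all sufficiently large $n$ and all $r$,
\[
\tau_r(n)\ge\frac1{13}\min\Bigl\{\log n,\ 2^r\frac{\log n}{\log\log n}\Bigr\}.
\]
\end{thm}

\begin{proof}
Let $t=\tau_r(n)$ and suppose that $t<\frac1{13}\log n$. Then $\log(t+1)\le\log\log n$, and Proposition~\ref{prop:lower} gives
\[
6\cdot2^{-r}\,t\log\log n>\tfrac7{13}\log n-3\log\log n\ge\tfrac6{13}\log n.\qedhere
\]
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:lower} combine as follows.

\begin{cor}
For fixed $r$ we have $\tau_r(n)=\Theta(\log n/\log\log n)$. For fixed $\varepsilon>0$ we have $\tau_r(n)=o(\log n)$ if $r\le(1-\varepsilon)\log\log\log n$, whereas $\tau_r(n)=\Omega(\log n)$ if $r\ge\log\log\log n$.
\end{cor}

\section{Concluding remarks}

We have shown that two levels at any fixed distance have sublogarithmic dimension, and we have found the order of magnitude of $\tau_r(n)$ for fixed $r$. Three questions remain.

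\begin{itemize}
\item \emph{Arbitrary realizers.} For fixed $r$, the dimension of the middle levels lies between $\Omega(\log\log n)$ and $O(\log n/\log\log n)$. We could not close this gap, even for $r=1$. The proof of Theorem~\ref{thm:lower} uses translation invariance and vectors with large entries, and neither is available for a general realizer of $\B_n(k,k+r)$.

\item \emph{Growing distance.} Is the dimension still $o(\log n)$ for some $r$ much larger than $\log\log\log n$? By Theorem~\ref{thm:lower}, $r$-separating families cannot give this.

\item \emph{The polynomial factor.} Is $\tau_r(n)=\Theta(2^r\log n/\log\log n)$ uniformly for $r\le\log\log\log n$? In our construction, the code and the lines each cost a factor $r^2$.
\end{itemize}

\end{document}
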